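\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Range of validity of the $q$-exponential large deviation bounds for strongly correlated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruiz and Tsallis found numerically that the large deviation probability of a $(Q,\gamma,\delta)$ model of correlated coins is a power law with a $1/N$ correction, and that it lies between two $q$-exponentials sharing the same dominant term. They conjectured that such bounds hold generically for systems with a $Q$-Gaussian attractor. We treat these questions analytically. (i) We obtain the dominant and subdominant terms explicitly for all $1<Q<3$, $0<\gamma<1$ and $\delta>0$. (ii) We prove that the two bounds hold for large $N$ if and only if $\gamma=1/2$, $Q\le5/3$, and $\delta$ is below an explicit threshold depending on the size of the deviation, and we find the optimal rate functions. (iii) We prove the bounds for every $N\ge1$ under a condition on $\delta$ which is optimal within a factor of $8$. (iv) For each $Q$ we construct stationary sequences of coins with the same $Q$-Gaussian attractor whose large deviation probabilities decay exponentially, logarithmically, or as any prescribed power. The general conjecture is therefore false, and the attractor does not determine the index $q$.
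\end{abstract}

\maketitle

We begin with the physical motivation. In Boltzmann-Gibbs statistical mechanics, the probability of a macroscopic fluctuation of $N$ weakly correlated elements decays like $e^{-r_1N}$. The exponent is extensive, and large deviation theory identifies the rate $r_1$ with a relative entropy per element. Strong correlations can replace the Gaussian attractor of the central limit theorem by a $Q$-Gaussian, whose density is proportional to
\begin{equation}
p_Q(z)=[1+(Q-1)z^2]^{-1/(Q-1)}\qquad(1<Q<3).
\label{QG}
\end{equation}
One may then ask whether $e^{-r_1N}$ is replaced by $e_q^{-r_qN}$, where $e_q^z\equiv[1+(1-q)z]^{1/(1-q)}$, so that the exponent stays proportional to $N$.

Ruiz and Tsallis \cite{RT1} examined this question in a model based on \cite{RST}. The probability of $n$ heads among $N$ coins is
\begin{equation}
p_{N,n}\propto p_Q\Bigl(\delta(N+1)^\gamma\Bigl[\frac nN-\frac12\Bigr]\Bigr)\qquad(n=0,\dots,N;\ 0<\gamma<1;\ \delta>0),
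\label{model}
\end{equation}
and the quantity of interest is $P_N(x)\equiv P(N;n/N<x)$ for $0<x<1/2$. Touchette \cite{Touchette} objected that their data showed only a power law. In their Reply \cite{RT2} they reported the finer numerical behavior
\begin{equation}
P_N(x)\simeq\frac{B(x)}{N^\eta}\Bigl[1-\frac{C(x)}N\Bigr],\qquad \eta\equiv\frac1{q-1}=\frac{\gamma(3-Q)}{Q-1},
\label{claim}
\end{equation}
with $C(x)$ ranging over a finite set of positive values. They also reported that, for all $x$ and $N$,
\begin{equation}
B\,[(q-1)r_-]^{\frac1{q-1}}\,e_q^{-r_-N}\;\le\;P_N(x)\;\le\;B\,[(q-1)r_+]^{\frac1{q-1}}\,e_q^{-r_+N},
\label{bounds}
\end{equation}
with positive $B(x)$ and $r_\pm(x)$. They conjectured that (\ref{bounds}) holds generically, with some $q>1$, for all strongly correlated systems having a $Q$-Gaussian attractor.

Numerical support for $q$-exponential decay has since been found in other models \cite{numerical}. The closest analytical work concerns compactly supported attractors \cite{JT,RT3}. There $P_N(x)$ has a nonzero limit, and one bounds the distance to that limit; oscillations caused by the integer part of $Nx$, which will also matter here, already occur in those papers. Deformed large deviation estimates are also known for independent variables \cite{NS} and for a deformed binomial law with $0<q<1$ \cite{SS}. To our knowledge, neither (\ref{claim}) nor (\ref{bounds}) has been proved or disproved for the model (\ref{model}), and the general conjecture has remained open.

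Let us fix the notation
\begin{equation}
\alpha=\frac1{Q-1},\qquad \nu=2\alpha-1=\frac{3-Q}{Q-1},\qquad \eta=\gamma\nu,\qquad A=\frac{4\alpha}{\delta^2},\qquad v=1-2x,
\end{equation}
\begin{equation}
K=\int_{-\infty}^\infty\frac{dy}{(1+y^2)^\alpha}=\frac{\sqrt\pi\,\Gamma(\nu/2)}{\Gamma(\alpha)},\qquad
J_\mu=\int_v^1\frac{d\tau}{\tau^{\mu+1}}=\frac{v^{-\mu}-1}{\mu}.
\end{equation}
Note that $Q\le5/3$ means $\nu\ge2$. We also put $m=\lceil Nx\rceil$ and $\theta_N=m-Nx\in[0,1)$. With $h=2/N$, $\tau_n=1-nh$, $\sigma^2=A(N+1)^{-2\gamma}$ and $f(\tau)=(\sigma^2+\tau^2)^{-\alpha}$, the model reads
\begin{equation}
P_N(x)=\frac SZ,\qquad S=h\sum_{n=0}^{m-1}f(\tau_n),\qquad Z=h\sum_{n=0}^Nf(\tau_n).
\label{SZ}
\end{equation}
The sum $S$ runs over exactly those points with $\tau_n>v$.

\medskip
Our first result, point (i), is the asymptotic law. {\it For all $(Q,\gamma,\delta)$ and each $0<x<1/2$,
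\begin{equation}
P_N(x)=\frac{B(x)}{N^\eta}\Bigl[1-\frac a{N^{2\gamma}}+\frac b{N^\eta}-\frac{c(\theta_N)}N+O(N^{-2\rho})\Bigr],\qquad\rho=\min\{1,2\gamma,\eta\},
\label{expansion}
\end{equation}
where}
\begin{equation}
B(x)=\frac{A^{\nu/2}J_\nu}K,\qquad a=\alpha A\frac{J_{\nu+2}}{J_\nu},\qquad b=\frac{2A^{\nu/2}}{\nu K},\qquad
c(\theta)=\eta-\frac{1+(2\theta-1)v^{-\nu-1}}{J_\nu}.
\label{coeff}
\end{equation}

To prove it, we treat $S$ and $Z$ separately. On $[v/2,1]$ the function $f$ and its first two derivatives are bounded uniformly in $N$. Since $1-mh=v-\theta_Nh$, the trapezoidal rule gives
\begin{align}
S&=\int_{v-\theta_Nh}^1f\,d\tau+\frac h2\,[f(1)-f(v-\theta_Nh)]+O(h^2)\nonumber\\
&=\int_v^1f\,d\tau+\frac{f(1)+(2\theta_N-1)f(v)}N+O(N^{-2})\nonumber\\
&=J_\nu-\alpha\sigma^2J_{\nu+2}+\frac{1+(2\theta_N-1)v^{-\nu-1}}N+O(\sigma^4+N^{-2}).
\label{Sexp}
\end{align}
The last line uses $f(\tau)=\tau^{-\nu-1}-\alpha\sigma^2\tau^{-\nu-3}+O(\sigma^4)$.

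For $Z$, we complete the sum to the whole lattice $1+h\mathbb Z$, which is symmetric about $0$. All derivatives of $(1+y^2)^{-\alpha}$ are integrable, so its Fourier transform decays faster than any power. Poisson summation therefore gives, for every $M\ge2$,
\[
h\sum_{k\in\mathbb Z}f(1+kh)=K\sigma^{-\nu}\bigl[1+O((h/\sigma)^M)\bigr].
\]
Here $h/\sigma=O(N^{\gamma-1})$, so the error is smaller than any power of $1/N$. Each of the two added tails equals $h\sum_{k\ge1}f(1+kh)=1/\nu+O(\sigma^2+h)$, by monotonicity of $f$. Hence
\begin{equation}
Z=K\sigma^{-\nu}\Bigl[1-\frac{2\sigma^\nu}{\nu K}+O(N^{-2\rho})\Bigr].
\label{Zexp}
\end{equation}
Dividing (\ref{Sexp}) by (\ref{Zexp}) and using $\sigma^\nu=A^{\nu/2}N^{-\eta}[1-\eta/N+O(N^{-2})]$ proves (\ref{expansion}).

In terms of $\ln_qz\equiv(z^{1-q}-1)/(1-q)$ with $q=1+1/\eta$, it follows that
\begin{equation}
\ln_qP_N(x)=-\eta\,B(x)^{-1/\eta}\,N+O(N^{1-\rho}).
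\end{equation}
This proves the value of $q$ inferred in \cite{RT1}, and gives in closed form the rate function studied there, including its proportionality to $\delta^{1/\gamma}$. Equation (\ref{Zexp}) also gives $p_{N,0}\sim2A^{\nu/2}K^{-1}N^{-\eta-1}$, which accounts for the boundary index $2-1/q$ observed there.

\medskip
We now turn to point (ii), the validity of (\ref{bounds}). {\it Fix $0<x<1/2$. Let $\theta_*=1-1/d$ if $x$ is rational with reduced denominator $d$, and $\theta_*=1$ if $x$ is irrational. Let $\chi=1$ if $Q=5/3$, and $\chi=0$ otherwise. There exist $q>1$, $B>0$ and $r_\pm>0$ such that (\ref{bounds}) holds for all sufficiently large $N$ if and only if}
\begin{equation}
\gamma=\frac12,\qquad Q\le\frac53,\qquad \frac{4}{(Q-1)\delta^2}=A>A_*\equiv\frac{1+(2\theta_*-1)v^{-\nu-1}-\nu J_\nu/2}{\alpha J_{\nu+2}-\chi J_2/2}.
\label{iff}
\end{equation}

Both sides of (\ref{bounds}) are asymptotic to $BN^{-1/(q-1)}$. Thus (\ref{expansion}) forces $q=1+1/\eta$ and $B=B(x)$, and the two sides become $B(N+\eta/r_\pm)^{-\eta}$. Define
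\begin{equation}
R_N=\frac{N^\eta P_N(x)}{B(x)},\qquad C_N=N(1-R_N),\qquad s_N=N(R_N^{-1/\eta}-1).
\end{equation}
Then (\ref{bounds}) says that $\eta/r_+\le s_N\le\eta/r_-$. Since $R_N\to1$, we have $s_N=(C_N/\eta)[1+o(1)]$. So the bounds can be satisfied for large $N$ precisely when
\begin{equation}
0<\liminf_{N\to\infty}C_N\le\limsup_{N\to\infty}C_N<\infty.
\label{criterion}
\end{equation}
They can be satisfied for all $N\ge1$ precisely when, in addition, $R_N<1$ for every $N$.

Two facts about the coefficients (\ref{coeff}) decide the matter. The first is that $a-\chi b>0$. Indeed, for $\nu=2$ we have $K=2$, $b=A/2$ and $a=\frac34A(1+v^{-2})$.

The second concerns the lattice term. The limit points of $\theta_N$ are $0,1/d,\dots,1-1/d$ for rational $x$, and they fill $[0,1]$ for irrational $x$. The largest one is $\theta_*$. In the rational case $x\ge1/d$ and $d\ge3$, so in both cases
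\begin{equation}
2\theta_*-1\ge\max\{v,1/3\}.
\label{theta}
\end{equation}
The decreasing function $c(\theta)$ therefore satisfies, for every $x$,
\begin{equation}
c(\theta_*)\le\eta-\nu\,\frac{v^{-\nu}+1}{v^{-\nu}-1}<\eta-\nu<0.
\label{cneg}
\end{equation}

The following four cases exhaust the parameter space. In each we read $C_N$ from (\ref{expansion}).
\begin{itemize}
\item[(a)] If $\nu\ge2$ and $\gamma<1/2$, then $\rho=2\gamma$ and $C_N\sim(a-\chi b)N^{1-2\gamma}\to+\infty$. The lower bound fails.
\item[(b)] If $\nu<2$ and $\eta<1$, then $\rho=\eta<2\gamma$ and $C_N\sim-bN^{1-\eta}\to-\infty$. The upper bound fails.
\item[(c)] If $\gamma>1/2$ and $\eta\ge1$, then $C_N=c(\theta_N)-bN^{1-\eta}+o(1)$ is bounded. However, $\liminf C_N\le c(\theta_*)<0$ by (\ref{cneg}), so the upper bound fails.
\item[(d)] If $\gamma=1/2$ and $\nu\ge2$, then $C_N=C(\theta_N)+o(1)$, where
\begin{equation}
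C(\theta)\equiv a-\chi b+c(\theta).
\label{Ctheta}
\end{equation}
Condition (\ref{criterion}) reduces to $C(\theta_*)>0$, which is $A>A_*$.
\end{itemize}
This completes the proof of (\ref{iff}). It also shows that the correction in (\ref{claim}) is $O(1/N)$ if and only if $\gamma\ge1/2$ and $\eta\ge1$.

The same argument identifies the best rates. Under (\ref{iff}), every $r_-<\eta^2/C(0)$ and every $r_+>\eta^2/C(\theta_*)$ is admissible for large $N$, while the reverse strict inequalities are not.

Two numerical observations of \cite{RT2} are now explained. First, the values $C_j(x)$ are $C(j/d)$ with $j=0,\dots,d-1$, so there are ten of them for $x=0.1$. Second, as $x\to1/2$ we have $c(\theta)=O(1/v)$ and $a\sim\alpha A\nu v^{-2}/(\nu+2)$. Both optimal rates are therefore asymptotic to the parabola
\begin{equation}
\tfrac14(3-Q)(Q+1)\,\delta^2\bigl(x-\tfrac12\bigr)^2.
\end{equation}

\medskip
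Point (iii) concerns finite systems. {\it Let $\gamma=1/2$ and $Q\le5/3$. There exist $r_\pm>0$ for which (\ref{bounds}) holds for every $N\ge1$ provided that
\begin{equation}
A\ge\frac{13\,v}{1-v^\nu}.
\label{suff}
\end{equation}
If instead $A\le\frac29\,v/(1-v^\nu)$, the bounds fail even for large $N$.}

The two conditions on $\delta$ differ by the factor $\sqrt{117/2}<8$, uniformly in $Q$ and $x$. Since $v/(1-v^\nu)$ increases from $0$ to $\infty$ on $0<v<1$, each of these models obeys (\ref{bounds}) for all $N$ when $x$ is near $1/2$, and violates it when $x$ is near $0$. In particular, no member of the family (\ref{model}) satisfies (\ref{bounds}) for all $x$.

The negative statement follows from (\ref{iff}). By (\ref{theta}), the numerator of $A_*$ exceeds $\frac12(2\theta_*-1)v^{-\nu-1}\ge\frac16v^{-\nu-1}$. Its denominator is at most $\alpha v^{-2}J_\nu\le\frac34v^{-\nu-2}(1-v^\nu)$. Thus $A_*>\frac29v/(1-v^\nu)$.

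For the positive statement we must show that $R_N<1$ for all $N$ and that $\liminf C_N>0$. Here $\eta=\nu/2\ge1$, $\alpha=\eta+1/2$ and $\sigma^2=A/(N+1)$.

We first need a lower bound on $Z$ that holds however coarse the lattice is. Write the lattice $1+h\mathbb Z$ as $\xi+h\mathbb Z$ with $\xi\in\{0,h/2\}$. For $t>0$,
\[
h\sum_{k\in\mathbb Z}e^{-t(\xi+kh)^2}=e^{-t\xi^2}h\sum_{k\in\mathbb Z}e^{-tk^2h^2}\cosh(2tkh\xi)\ge e^{-th^2/4}\sqrt{\pi/t},
\]
because $h\sum_ke^{-tk^2h^2}\ge\sqrt{\pi/t}$ by Poisson summation. For $\tau\ge h$, the mean of $y^2$ over $[\tau-h,\tau]$ is $\tau^2-\tau h+h^2/3\le\tau^2-h^2/4$. Jensen's inequality then gives
\[
he^{-t\tau^2}\le e^{-th^2/4}\int_{\tau-h}^\tau e^{-ty^2}dy.
\]
We apply this to $\tau=1+h,1+2h,\dots$ and subtract both tails from the full sum, obtaining
\[
h\sum_{n=0}^Ne^{-t\tau_n^2}\ge e^{-th^2/4}\int_{-1}^1e^{-ty^2}dy.
\]
Now multiply by $t^{\alpha-1}e^{-t\sigma^2}/\Gamma(\alpha)$ and integrate over $t$. With $\tilde\sigma^2=\sigma^2+N^{-2}$ and $z_1=(1+\tilde\sigma^2)^{-1/2}$, the result is
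\begin{equation}
Z\ge\int_{-1}^1\frac{dy}{(\tilde\sigma^2+y^2)^\alpha}=\tilde\sigma^{-\nu}\int_{-z_1}^{z_1}(1-z^2)^{\eta-1}dz\ge K\tilde\sigma^{-\nu}z_1.
\end{equation}
The equality is the substitution $z=y/\sqrt{\tilde\sigma^2+y^2}$, which also shows that $K=\int_{-1}^1(1-z^2)^{\eta-1}dz\le2$. The last inequality holds because the integrand is nonincreasing in $|z|$. Using $1+\tilde\sigma^2\le(1+\sigma^2)(1+N^{-2})$, we arrive at
\begin{equation}
R_N\le\frac S{J_\nu}\,(1+\sigma^2)^{1/2}\,(1+N^{-2})^{1/2}\Bigl[\frac N{N+1}\Bigl(1+\frac{N+1}{AN^2}\Bigr)\Bigr]^\eta.
\label{master}
\end{equation}

Next put $\lambda=A/(Nv^2)$. Condition (\ref{suff}) implies
\begin{equation}
\frac1{Nv(1-v^\nu)}\le\frac\lambda{13},\qquad\frac{N+1}{AN^2}\le\frac{2\lambda v^2}{A^2}\le\frac{2\lambda}{169}.
\label{small}
\end{equation}

Suppose first that $\lambda\ge3$. The $2m$ outermost values of $n$ are the least probable ones, so
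\[
P_N(x)\le\frac m{N+1}<x+\frac1N\le(1-v^\nu)\Bigl(\frac12+\frac\lambda{13}\Bigr).
\]
On the other hand, $\nu K\le4\eta$ and $\lambda^{\eta-1}\ge e^{\eta-1}\ge\eta$, so
\[
\frac{B(x)}{N^\eta}=\frac{\lambda^\eta(1-v^\nu)}{\nu K}\ge\frac{\lambda(1-v^\nu)}4.
\]
Hence $R_N\le2/\lambda+4/13<1$.

Suppose now that $\lambda<3$, and put $\lambda'=\sigma^2/v^2=\lambda N/(N+1)$. Let $Y$ have density proportional to $y^{\eta-1}$ on $[v^2,1]$. The substitution $y=v^2/\tau^2$ and (\ref{small}) give
\[
\int_v^1f\,d\tau=J_\nu\,\mathbb E(1+\lambda'Y)^{-\alpha},\qquad
hf(v)=\frac{4\eta J_\nu(1+\lambda')^{-\alpha}}{Nv(1-v^\nu)}\le\frac{4\eta\lambda}{13}\,J_\nu\,\mathbb E(1+\lambda'Y)^{-\alpha}.
\]
By monotonicity, $S\le\int_v^1f\,d\tau+hf(v)$. Since $\sigma^2\le\lambda'Y$ and $1+4\eta\lambda/13\le(1+4\lambda/13)^\eta$, we get
\begin{equation}
\frac S{J_\nu}(1+\sigma^2)^{1/2}\le\Bigl(1+\frac{4\lambda}{13}\Bigr)^\eta\,\mathbb E(1+\lambda'Y)^{-\eta}.
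\end{equation}
The expectation can only increase if the density of $Y$ is extended to $[0,1]$ and renormalized. H\"older's inequality then yields
\[
\mathbb E(1+\lambda'Y)^{-\eta}\le\Bigl[\int_0^1\frac{\eta y^{\eta-1}\,dy}{(1+\lambda'y)^{\eta+1}}\Bigr]^{\frac\eta{\eta+1}}=(1+\lambda')^{-\frac{\eta^2}{\eta+1}}\le(1+\lambda')^{-\eta/2}.
\]
We insert these estimates in (\ref{master}), and use $1+\lambda'\ge(1+\lambda)N/(N+1)$ and $(1+N^{-2})^{1/\eta}\le(N+1)/N$. This gives
\begin{equation}
R_N^{1/\eta}\le\frac{(1+4\lambda/13)(1+2\lambda/169)}{\sqrt{1+\lambda}}.
\end{equation}
The numerator is convex in $\lambda$ and the denominator is concave. They agree at $\lambda=0$, and at $\lambda=3$ they equal $4375/2197<2$ and $2$ respectively. Comparing each with its chord, we find $R_N\le1-\epsilon\lambda$ on $0<\lambda<3$, with an absolute constant $\epsilon>0$. Thus $R_N<1$ for all $N$ and $\liminf C_N\ge\epsilon A/v^2>0$, which proves point (iii).

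\medskip
Let us illustrate these results with $Q=3/2$ and $q=5/3$, the indices appearing in Fig.~5 of \cite{RT2}. They correspond to $\gamma=1/2$, and we take $\delta=1$, so that $\nu=3$, $A=8$ and $K=\pi/2$. For $x=1/10$, Eq.~(\ref{expansion}) becomes
\begin{equation}
P_N(1/10)=\frac{61\sqrt2}{6\pi N^{3/2}}\Bigl[1-\frac{32577-1875\,j}{1220\,N}+\frac{64\sqrt2}{3\pi N^{3/2}}+O(N^{-2})\Bigr],\qquad j=10\,\theta_N\in\{0,\dots,9\}.
\label{example}
\end{equation}
The term following $1/N$ is thus of order $N^{-3/2}$, and not $N^{-2}$ as inferred in \cite{RT2}. For this model we can sharpen (\ref{suff}): {\it the bounds (\ref{bounds}) hold for all $N\ge1$ whenever $1/10\le x<1/2$, and they fail for every $x\le1/21$.}

Let $x\ge1/10$. For $N=1$ we have $P_1(x)=1/2<B(1/10)\le B(x)$. For $N\ge2$, put $D=1+\sigma^2$ and $y_n=(\tau_n+\sigma^2)/D$. The Cauchy-Schwarz inequality $(\tau+\sigma^2)^2\le(\tau^2+\sigma^2)D$ gives $f(\tau_n)\le D^{-2}y_n^{-4}$. By convexity, $y_n^{-4}$ is at most the mean of $y^{-4}$ over the cell of length $h/D$ centered at $y_n$.

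The cells with $n<m$ form an interval. Its right end exceeds $1$. Its left end exceeds $(v+\sigma^2-1/N)/D$, which is at least $v$ because $2x\sigma^2\ge1/N$. The mean of $y^{-4}$ over this interval is therefore at most its mean $J_3/(2x)$ over $[v,1]$. With $t=1/N\le1/2$, it follows that
\[
\frac S{J_3}\le\frac{m}{Nx}D^{-2}\le(1+10t)D^{-2},
\]
and (\ref{master}) gives
\[
R_N^{2/3}\le\frac{(1+10t)^{2/3}(1+t^2)^{1/3}[1+t(1+t)/8]}{1+9t}\le\frac{(1+20t/3)(1+t/6)(1+3t/16)}{1+9t}.
\]
The last numerator is convex, equals $1$ at $t=0$, and equals $5915/1152<11/2$ at $t=1/2$. Hence $R_N<1$ and $\liminf C_N>0$, as required.

For the failure at small $x$, put $w=1/v$. Equations (\ref{Ctheta}) and (\ref{theta}) give
\[
(w^3-1)\,C(\theta_*)\le\tfrac{48}5w^5-\tfrac32w^3-\tfrac{141}{10}.
\]
The right side increases for $w\ge1$. It is negative at $w=21/19$, where $w^5<1.65$ and $w^3>1.35$. So $C(\theta_*)<0$ for all $x\le1/21$.

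\medskip
We come finally to point (iv). Result (\ref{iff}) already refutes the conjecture within the family that suggested it. One might still hope that a $Q$-Gaussian attractor enforces at least a power law, especially if the $N$ coins are required to be part of one infinite stationary sequence. This is not so.

{\it Let $1<Q<3$, and let $L$ be any random variable with values in the positive integers. There is a strictly stationary sequence $X_i=\pm1$, invariant under a global change of sign, such that $N^{-1/2}\sum_{i=1}^NX_i$ converges in distribution to the $Q$-Gaussian (\ref{QG}), and such that the number $n$ of values $+1$ among $X_1,\dots,X_N$ satisfies
\begin{equation}
k_1\,\mathbb P(L\ge2N)\le\mathbb P(n/N<x)\le\mathbb P(L>vN/2)+2e^{-k_2N}
\label{arbitrary}
\end{equation}
for all $N\ge1$ and $0<x<1/2$. The constants $k_1,k_2>0$ depend only on $Q$ and $x$.}

We use the known representation of a $Q$-Gaussian as a Gaussian with random variance \cite{HJU}; a different route to such limits is given in \cite{BO}. For Gaussian limits, Tsirelson \cite{Tsirelson} has shown in a similar spirit that deviations of a stationary process on different scales need not be related.

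Let $G$ be independent of $L$, with density proportional to $g^{\nu/2-1}e^{-g}$, and put $V=1/[2(Q-1)G]$. A centered Gaussian with variance $V$ has density proportional to
\[
\int_0^\infty g^{\alpha-1}e^{-g[1+(Q-1)z^2]}dg\propto p_Q(z).
\]
Given $(V,L)$, we cut $\mathbb Z$ into consecutive blocks of length $\ell$ with a uniformly random offset. We assign a common sign $W_i=\pm1$ to the sites of each block, and choose an amplitude $\zeta\in[0,1]$, as follows.
\begin{itemize}
\item If $V\le1$, then $\ell=L$ and $\zeta^2=1-V$. The block signs alternate, with a fair choice between the two alternating patterns.
\item If $V>1$, then $\ell=1+\lceil V\rceil^2$ and $\zeta^2=(V-1)/(\ell-1)<1/V$. The block signs are independent and fair.
\end{itemize}
Given all of this, the $X_i=\pm1$ are independent with means $\zeta W_i$. The sequence is stationary and symmetric by construction. We write
\[
\sum_{i=1}^NX_i=T_N+U_N,\qquad T_N=\zeta\sum_{i=1}^NW_i,\qquad U_N=\sum_{i=1}^N(X_i-\zeta W_i).
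\]

To find the attractor, condition on $(V,L)$. For every realization of the signs, $U_N$ is a sum of independent bounded centered terms of variance $1-\zeta^2$. The conditional characteristic function of $U_N/\sqrt N$ therefore tends to $e^{-(1-\zeta^2)t^2/2}$. If $V\le1$, then $|T_N|\le L$, so the limiting variance of the total is $1-\zeta^2=V$. If $V>1$, then $T_N/\sqrt N$ tends to a centered Gaussian of variance $\zeta^2\ell$, so the total tends to a centered Gaussian of variance $1-\zeta^2+\zeta^2\ell=V$. Averaging over $(V,L)$ by dominated convergence gives the $Q$-Gaussian.

For the upper bound in (\ref{arbitrary}) we use Hoeffding's inequality \cite{Hoeffding}: a sum of independent centered variables, confined to intervals of lengths $2u_j$, is below $-s<0$ with probability at most $\exp(-s^2/(2\sum_j u_j^2))$. The event $n/N<x$ means $T_N+U_N<-vN$, and
\[
\mathbb P(U_N<-vN/2)\le e^{-v^2N/8}.
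\]
It remains to bound the probability of $T_N<-vN/2$. If $V\le1$, this event requires $L>vN/2$. If $V>1$, it requires $\zeta>v/2$, hence $V<4/v^2$ and $\ell\le\ell_0\equiv1+\lceil4/v^2\rceil^2$. In that case, given $V$ and the offset, $T_N$ is a sum of independent fair signs with weights $u_j\le\ell_0$ and $\sum_j u_j\le N$. The conditional probability is then at most $e^{-v^2N/(8\ell_0)}$. This proves the upper bound with $k_2=v^2/(8\ell_0)$.

For the lower bound, restrict to $V\le x(2-x)$ and $L\ge2N$, so that $\zeta\ge1-x$. With conditional probability at least $1/4$, the sites $1,\dots,N$ all lie in one negative block. Then $n$ has mean $N(1-\zeta)/2\le Nx/2$, and Markov's inequality gives $n<Nx$ with probability at least $1/2$. We may thus take $k_1=\frac18\mathbb P[V\le x(2-x)]>0$, and (\ref{arbitrary}) is proved.

Three choices of $L$ show what this allows, with the attractor unchanged. If $L=1$, the decay is at least exponential. If $\mathbb P(L\ge k)=1/(1+\ln k)$, the probability is of exact order $1/\ln N$. In these two cases it cannot lie between two $q$-exponentials with $q>1$, whatever their prefactors. If $\mathbb P(L\ge k)=k^{-\beta}$, it is of exact order $N^{-\beta}$, so every index $q=1+1/\beta>1$ is compatible with every $Q$.

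\medskip
In summary, the power law and the index $q$ found by Ruiz and Tsallis are correct throughout their model. Their two-sided bounds are also correct, for all $N$, in a region of parameters located by (\ref{iff}) and (\ref{suff}). That region lies on the surface $\gamma=1/2$, where the tail correction $a/N^{2\gamma}$ is of order $1/N$ and can offset the lattice term, so the bounds are not generic. Beyond the model, a $Q$-Gaussian attractor implies neither $q$-exponential large deviations nor any relation between $q$ and $Q$.

Two questions are left open. The exact threshold in $\delta$ for validity at all $N$ has been located only within a constant factor. Also, we have taken ``attractor'' to mean the limit in distribution, as for the model (\ref{model}) itself, and have not examined a version of the conjecture restricted to the $Q$-independent variables of \cite{UTS}.

\end{document}
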